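\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\title{Lengths of extremal rays and local Cartier indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujino and Ishitsuka conjectured that the lengths of Fano varieties of Picard number one and fixed dimension satisfy the ascending chain condition, and they proved it for toric varieties. In this paper, we prove it in every dimension for spherical varieties and their finite quasi-\'etale quotients, and for finite quasi-\'etale quotients of toric varieties of any Picard number. These cases follow from a local-to-global principle which needs no group action. Suppose that a klt Fano variety has no curves of small degree, and that it is covered by the Cartier loci of boundedly many Weil divisors of bounded positive degree. Then it has an ample Cartier divisor of bounded degree. We do not settle the conjecture in general.
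\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

Every Fano variety contains a curve of bounded degree. More precisely, if $X$ is a complex log canonical Fano variety of dimension $n$, then its \textit{length}
$$l(X):=\min\{-K_X\cdot C \ : \ C\subset X \text{ an integral curve}\}$$
is at most $2n$. For singular $X$ this is a rational number, and it may be arbitrarily small. Following a question of Shokurov, Fujino and Ishitsuka proposed that it behaves like a log canonical threshold.

\begin{conjecture}[{\cite[Conjecture 1.3]{FI13}}]\label{conj}
The lengths of the $\Q$-factorial log canonical Fano varieties of dimension $n$ and Picard number one satisfy the ascending chain condition (ACC).
\end{conjecture}

They proved it for toric varieties \cite{FI13}, and Mayanskiy \cite{May14} proved it for surfaces. The case of a well-formed $\P(a_0,\ldots,a_n)$ shows what is at stake. Its coordinate lines have anticanonical degrees $(\sum_k a_k)/\mathrm{lcm}(a_i,a_j)$. If all of them are at least $\epsilon$, then every weight divides a bounded multiple of the largest one. So a lower bound for the length produces an ample Cartier divisor of bounded degree.

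This leads to the question: \textit{How much of the toric structure is needed for that conclusion?} We show that it is enough to know that at each point one of the divisors $\O(a_i)$ is Cartier.

\begin{definition}\label{type}
Let $X$ be a klt Fano variety. A $\Q$-Cartier $\Q$-divisor $D$ has \textit{degree} $t$ if $D\equiv -tK_X$. Let $b$ be a positive integer. We say that $X$ is \textit{of type $b$} if there are a finite Galois quasi-\'etale cover $Y\to X$ and at most $b$ Weil divisors on $Y$, with degrees in $(0,b]$, such that at every point of $Y$ at least one of them is Cartier.
\end{definition}

Here quasi-\'etale means \'etale in codimension one. We put no bound on the degree of the cover, and no condition on the Picard number.

\begin{theorem}\label{index}
Given $n$, $b$ and $\epsilon>0$, there is a number $m$ with the following property. Every klt Fano variety $X$ of dimension $n$ and type $b$ with $l(X)\geq\epsilon$ has a Cartier divisor of degree in $(0,m]$.
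\end{theorem}

\begin{theorem}\label{acc}
Fix $n$ and $b$. The lengths of the klt Fano varieties of dimension $n$ and type $b$ satisfy the ACC. The same holds for the klt Fano varieties $X$ of dimension $n$ in each of the following classes.
\begin{itemize}
\item[(1)] $X$ is a finite quasi-\'etale quotient, possibly trivial, of a $\Q$-factorial spherical variety of Picard number one.
\item[(2)] $X$ is $\Q$-factorial of Picard number one, and it is a finite quasi-\'etale quotient of an arbitrary toric variety.
\item[(3)] $X\subset\P(a_0,\ldots,a_s)$ meets the locus of nontrivial stabilizers in codimension at least two, $-K_X\equiv\O_X(q)$, and the weights take at most $b$ values, none larger than $bq$. Here $s$ is arbitrary.
\end{itemize}
\end{theorem}

Thus Conjecture \ref{conj} holds in the classes (1) and (2) with no further assumption. For an arbitrary klt Fano variety, the same method gives a point which plays the role of the largest weight, at least for large primes.

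\begin{theorem}\label{primes}
Given $n$ and $\epsilon>0$, there is a number $R$ with the following property. Every klt Fano variety $X$ of dimension $n$ with $l(X)\geq\epsilon$ has a point $x_0$ such that, if a $\Q$-Cartier Weil divisor is Cartier at $x_0$, then its Cartier index on $X$ has no prime factor larger than $R$.
\end{theorem}

\begin{example}\label{ex}
The surfaces $\P(1,k,k+1)$ are of type $3$, but their ample Cartier divisors have degree at least $k/2$. Their length is $2/k$. So Theorem \ref{index} needs the bound on $l(X)$.

For $n\geq3$ and a general form $f$ of degree $k+1$, consider
$$\{yz=f(x_1,\ldots,x_n)\}\subset\P(1,\ldots,1,k),$$
where $z$ has weight $k$. An ample divisor which is Cartier at the singular point has degree at least $k/n$, and the smooth locus is simply connected. So these varieties are not of bounded type. However, they contain curves of degree $n/k$.
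\end{example}

Our results fall short of Conjecture \ref{conj} in two ways. We do not treat varieties which are not klt. We also do not know whether $l(X)\geq\epsilon$ forces bounded type in Picard number one. By Theorem \ref{index}, that would give the whole klt case.

Let us describe the proof and its sources. We cut down log canonical centres as in Angehrn--Siu \cite{AS95}. If a Cartier index jumps a lot at a point of a centre, then the centre has a large local cover there, and it can be cut at a small cost. This uses normalized volumes in the way they are used to bound indices of K-semistable varieties \cite{Liu18,XZ21}. The lower bound on volumes that it needs comes from a theorem of Birkar \cite{Bir23}. Next, we adapt the count of zeros of Hilbert polynomials of Kobayashi--Ochiai \cite{KO73} to divisors which are only locally Cartier. Together with the connectedness of non-klt loci, this proves Theorem \ref{index} on a cover. To descend, we use the fixed point theorem of Prokhorov--Shramov \cite{PS16}, and an argument in the spirit of theirs.

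\subsubsection*{Conventions}
We work over $\C$. We write $a(P;V,\Theta)$ for the log discrepancy of a prime divisor $P$ over $V$. We use freely the Kawamata--Viehweg vanishing theorem, the connectedness theorem for non-klt loci, the cone theorem with the bound $2\dim$ for extremal curves, and the basic properties of lc centres \cite{Kol97,Fuj11}, as well as the MMP of \cite{BCHM10}. A klt log Fano variety is rationally connected \cite{Zha06}, and numerically trivial line bundles on it are trivial. We omit pull-backs from the notation when no confusion arises.

In Sections \ref{s1}--\ref{s4}, $X$ is a klt Fano variety of dimension $n$ with $l(X)\geq\epsilon$, and $L:=-K_X$. Every finite quasi-\'etale cover of $X$ satisfies the same conditions.

\section{Centres and adjunction}\label{s1}

The pairs that we construct will be log canonical only near a given closed set.

\begin{definition}\label{centre}
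Let $W\subset X$ be closed and nonempty. A \textit{centre along $W$} is a triple $(\Delta,V,N)$, where $\Delta\geq0$ is a $\Q$-divisor of degree at most $1/2$, of one of the following two kinds.
\begin{itemize}
\item[(a)] $(X,\Delta)$ is klt near $W$, $V=X$, and $N$ is the non-klt locus of $(X,\Delta)$.
\item[(b)] $(X,\Delta)$ is lc near $W$, and it has exactly one lc place $E$ whose image meets $W$. The subvariety $V$ is that image. The set $N$ is the union of the images of all other divisors with log discrepancy $\leq0$.
\end{itemize}
\end{definition}

In both cases $N$ is closed and disjoint from $W$. In case (b) the non-klt locus is $V\cup N$. It is connected, because $-(K_X+\Delta)$ is ample.

Let $V^\nu$ be the normalization of $V$. We attach a number $\tau_P$ to each prime divisor $P$ over $V^\nu$. In case (a), $\tau_P:=a(P;X,\Delta)$. In case (b), take a log resolution $\mu\colon X'\to X$ and write
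$$K_{X'}+E+\Gamma=\mu^*(K_X+\Delta),\qquad \Gamma_E:=\Gamma|_E.$$
Let $h\colon E\to V^\nu$ be the induced morphism. Then $\tau_P$ is the largest $t$ such that $(E,\Gamma_E+th^*P)$ is sub-lc over the generic point of $P$. If $P$ is exceptional, this is computed on crepant birational models. The coefficients of $\Gamma_E$ are smaller than $1$ over $V\setminus N$. So $\tau_P>0$ unless $P$ maps into $N$.

Let $D$ be a $\Q$-Cartier Weil divisor on $X$ which is Cartier at the generic point of $V$. After a linear equivalence, its support does not contain $V$. We denote by $D_V$ its pull-back to $V^\nu$, which is a $\Q$-divisor.

\begin{lemma}\label{lift}
The variety $V\setminus N$ is normal, and for $D$ as above we have the following.
\begin{itemize}
\item[(1)] If the coefficient of $D_V$ along a prime divisor $P\subset V^\nu$ has denominator $e$, then $\tau_P\leq1/e$.
\item[(2)] If $D_V$ is an integral Cartier divisor near $p\in V\setminus N$, then $D$ is Cartier at $p$.
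\item[(3)] If $V$ is a point, then $D$ cannot have degree in $(-1/2,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Case (a) is clear. In case (b), we may assume that $\mu$ also resolves $D$. We have
$$\lceil\mu^*D-\Gamma\rceil-E=K_{X'}+\lceil\mu^*(D-K_X-\Delta)\rceil,$$
so $R^1\mu_*$ of this divisor vanishes. Also $\mu_*\O(\lceil\mu^*D-\Gamma\rceil)\subset\O_X(D)$. Therefore:
\begin{itemize}
\item[($*$)] every local section of $\mu_*\O_E(\lceil h^*D_V-\Gamma_E\rceil)$ is the restriction of a local section of $\O_X(D)$.
\end{itemize}
If $D-K_X-\Delta$ is ample, then the same holds for global sections.

Over $V\setminus N$ we have $\lceil-\Gamma_E\rceil\geq0$. So ($*$) for $D=0$ gives
\begin{equation}\label{rank}
\mu_*\O_E=\mu_*\O_E(\lceil-\Gamma_E\rceil)=\O_V\quad\text{on } V\setminus N.
\end{equation}
In particular $V\setminus N$ is normal.

For (1), replace $D$ by a multiple so that the coefficient is congruent to $-1/e$ modulo $\Z$. Localize $X$ at the generic point of the image of $P$. Choose $f\in\C(V)$ such that $\dv(f)+D_V$ has coefficient $-1/e$ along $P$, and very large coefficients along the other prime divisors of $V^\nu$ with the same image. If $\tau_P>1/e$, then all coefficients of $h^*(\dv(f)+D_V)-\Gamma_E$ are larger than $-1$. By ($*$), $f$ lifts to a section of $\O_X(D)$. Hence $\dv(f)+D_V$ is effective along $P$, a contradiction.

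For (2), choose $f$ with $\dv(f)+D_V=0$ near $p$, and lift it to a section $\tilde f$ of $\O_X(D)$. Then $\dv(\tilde f)+D$ is effective and $\Q$-Cartier, and it restricts to zero on $V$ near $p$. So it does not pass through $p$.

For (3), the constant $1$ would lift to a nonzero global section of $\O_X(D)$. This is impossible in negative degree.
\end{proof}

\begin{lemma}\label{adj}
Assume $\dim V\geq1$. There is a $\Q$-divisor $\Theta\geq0$ on $V^\nu$ such that:
\begin{itemize}
\item[(1)] $-(K_{V^\nu}+\Theta)$ is $\Q$-Cartier and numerically equivalent to $\theta L$, where $1/4\leq\theta\leq1$;
\item[(2)] $a(P;V^\nu,\Theta)\leq\tau_P$ for all $P$, and $a(P;V^\nu,\Theta)\geq\tau_P/2>0$ unless $P$ maps into $N$;
\item[(3)] if $V\cap N\neq\emptyset$, then $(V^\nu,\Theta)$ is not klt.
\end{itemize}
If a finite group acts on $X$ preserving $W$ and $\Delta$, then $\Theta$ can be chosen invariant.
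\end{lemma}

\begin{proof}
In case (a), take $\Theta=\Delta$. In case (b) we follow Kawamata's proof of subadjunction \cite{Kaw98}. By \eqref{rank}, the canonical bundle formula \cite[Theorem 0.2]{Amb04} applies to $h$. It gives a resolution $\pi\colon V'\to V^\nu$ and a $\Q$-divisor $B'$ on $V'$ such that $a(P;V',B')=\tau_P$ for all $P$, and such that
$$M':=(K_X+\Delta)|_{V'}-K_{V'}-B'$$
is nef.

The divisor $M'+L/4$ is nef and big. So there is a fixed effective divisor $\Phi_0$ such that $M'+L/4-\delta\Phi_0$ is ample for all small $\delta>0$. Taking $\delta$ small and a general member of this ample class, we find an effective $\Phi\sim_\Q M'+L/4$ such that $(V',B'+2\Phi)$ is sub-klt over $V\setminus N$. Put $\Theta:=\pi_*(B'+\Phi)$. It is effective by Lemma \ref{lift}(1) for $D=0$. It satisfies (1) with $\theta=3/4-\deg\Delta$, and it satisfies (2).

If $V\cap N\neq\emptyset$, then the connectedness theorem for $\mu$ shows that some component of $\Gamma$ with coefficient $\geq1$ meets $E$. The intersection does not dominate $V$, so it induces a divisor $P$ over $V^\nu$ with $\tau_P\leq0$. This gives (3).

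For the last claim, average $\Theta$ over the group. The numbers $\tau_P$ are invariant, so (1)--(3) still hold.
\end{proof}

\section{Volumes and balanced centres}\label{s2}

We first turn the bound on curves into a bound on volumes. The pair below may have arbitrary singularities.

\begin{proposition}\label{volume}
Given $d\geq1$ and $\epsilon>0$, there is $c>0$ with the following property. Let $V$ be a normal projective variety of dimension $d$, and let $\Theta\geq0$ be a $\Q$-divisor such that $M:=-(K_V+\Theta)$ is $\Q$-Cartier and ample. If $M\cdot C\geq\epsilon$ for all curves $C$, then $M^d\geq c$.
\end{proposition}

We use the following case of \cite[Theorem 1.1]{Bir23}. Let $U$ be a projective $\frac12$-lc variety of dimension $d$, and let $F$ be a nef and big $\Q$-divisor with $F-K_U$ pseudo-effective. Assume that $F$ is the sum of an integral pseudo-effective divisor and an effective divisor whose nonzero coefficients are at least $1$. Then $|kF|$ is birational for some $k$ depending only on $d$.

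\begin{proof}
Fix an integer $j$ with $(j-1)\epsilon\geq2d$. Let $U\to V$ be projective and birational, and let $(U,B)$ be klt with $K_U+B$ nef over $V$. A $(K_U+B)$-negative extremal ray is spanned by a curve $C$ with $(K_U+B)\cdot C\geq-2d$, and this curve is not contracted in $V$. Hence $K_U+B+(j-1)M$ is nef, and $K_U+B+jM$ is nef and big.

Take a log resolution $Z$ of $(V,\Theta)$, and write $K_Z+\Theta_Z=-M$. Let $B$ be the fractional part of $j\Theta_Z$. The divisor
$$F:=K_Z+B+jM=(1-j)K_Z-\lfloor j\Theta_Z\rfloor$$
is integral. We bound its volume from both sides.

Let $U_0$ be a minimal model of $Z$ over $V$. It is terminal, and the push-forward of $\Theta_Z$ to it is effective by the negativity lemma. So the push-forward of $F$ is at most $-(j-1)K_{U_0}$. Since $K_{U_0}+jM$ is nef, we obtain
$$\vol(F)\leq j^{2d}M^d.$$

Now let $(U_1,B_1)$ be a $\Q$-factorial minimal model of $(Z,B)$ over $V$. The push-forward $F_1$ of $F$ is integral, nef and big, and $\vol(F_1)=\vol(F)$. Let $U_2\to U_1$ be a $\Q$-factorial model which extracts exactly the divisors $E_i$ with $a_i:=a(E_i;U_1,0)<1/2$ \cite[Corollary 1.4.3]{BCHM10}. Then $U_2$ is $\frac12$-lc. The pull-back of $F_1$ is
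$$F_2=K_{U_2}+\sum_i(1-a_i)E_i+B_1+jM,$$
where $B_1$ stands for its pull-back.

So $F_2-K_{U_2}$ is pseudo-effective. Comparison with $U_0$ on a common resolution shows that $K_{U_2}+jM$ is pseudo-effective, and hence so is $F_2-\frac12\sum E_i$. The fractional part of $4F_2$ is supported on the $E_i$. Thus in
$$4F_2=\Big(\lfloor4F_2\rfloor-\sum E_i\Big)+\Big(\{4F_2\}+\sum E_i\Big)$$
the first summand is at least $4F_2-2\sum E_i$, and so it is pseudo-effective. Birkar's theorem gives $\vol(F)=\vol(F_2)\geq(4k)^{-d}$.
\end{proof}

By Lemma \ref{adj} and Proposition \ref{volume}, there is $c=c(n,\epsilon)>0$ such that $L^d\cdot V\geq c$ for every centre with $d=\dim V\geq1$. Put $\eta:=1/(6n)$. We fix an integer $R=R(n,\epsilon)$ such that
\begin{equation}\label{R}
R\,\eta^dc>2(2d)^d\quad\text{for }1\leq d\leq n,
\end{equation}
and we put $\rho:=R!$.

\begin{definition}
A centre $(\Delta,V,N)$ along $W$ is \textit{balanced} if every $\Q$-Cartier Weil divisor on $X$ which is Cartier at the generic point of $V$ has Cartier index at most $R$ at each point of $V\cap W$.
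\end{definition}

We recall three facts about the normalized volume of a klt singularity $p\in(V,\Theta)$ of dimension $d$.
\begin{itemize}
\item It is the infimum of $a(P;V,\Theta)^d\vol(\ord_P)$ over the divisors $P$ with centre $p$ \cite{LX20}.
\item It is lower semicontinuous \cite{BL21}, and so it is at most $d^d$.
\item It is multiplied by $m$ under a crepant Galois cover of klt singularities of degree $m$ with a single point over $p$ \cite[Theorem 1.3]{XZ21}.
\end{itemize}

\begin{proposition}\label{cut}
Let $W\subset X$ be closed and nonempty. Let $\Delta_0\geq0$ have degree at most $1/5$, with $(X,\Delta_0)$ klt near $W$. Then there is a balanced centre $(\Delta,V,N)$ along $W$ with $\Delta\geq\Delta_0$ and $\deg\Delta\leq\deg\Delta_0+1/5$.
\end{proposition}

\begin{proof}
We start with the centre of kind (a) given by $\Delta_0$. Let $(\Delta,V,N)$ be a centre with $\Delta\geq\Delta_0$ which is not balanced. Then $d:=\dim V\geq1$. We will lower $d$, keeping $\Delta\geq\Delta_0$ and adding less than $1/(5n)$ to the degree. This is enough.

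Take $D$ which is Cartier at the generic point of $V$ and has index $m>R$ at some $p\in V\cap W$. By Lemma \ref{lift}(2), $m$ is the least positive integer such that $mD_V$ is integral and Cartier near $p$. So the local cyclic cover
$$\operatorname{Spec}\bigoplus_{i=0}^{m-1}\O_V(\lfloor iD_V\rfloor)$$
is normal of degree $m$, and it has a single point over $p$. Its ramification index along a prime divisor is the denominator $e$ of the coefficient of $D_V$. The divisor $\Theta$ of Lemma \ref{adj} has coefficient at least $1-1/e$ there, by Lemma \ref{lift}(1). Hence the crepant pull-back of $(V,\Theta)$ has effective boundary, and it is klt.

The three facts above give a divisor $P$ with centre $p$ such that
$$a^d\vol(\ord_P)\leq2d^d/m,\qquad\text{where } a:=a(P;V,\Theta).$$
Vanishing to order $2ak$ along $P$ imposes $(2ak)^d\vol(\ord_P)/d!+o(k^d)$ conditions. On the other hand, $h^0(V,k\eta L)\geq\eta^dck^d/d!+o(k^d)$ for sufficiently divisible $k$. By \eqref{R}, some nonzero section of $k\eta L$ on $V$ has that order.

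For large $k$ this section lifts to $X$, and the base locus of its lifts lies in $V$. Let $kG$ be the divisor of a general lift. Then $G$ has degree $\eta$, it does not contain $V$, and $(X,\Delta+G)$ is klt outside $V\cup N$. Moreover
$$\ord_P(G|_V)\geq2a\geq\tau_P.$$
By the definition of $\tau_P$, the pair $(X,\Delta+G)$ has a divisor of log discrepancy $\leq0$ whose image contains $p$. In case (b) this divisor can be taken different from $E$.

Let $t\in(0,1]$ be the least number such that $(X,\Delta+tG)$ has a new divisor of log discrepancy $\leq 0$ whose image meets $W$. This pair is lc near $W$. Among its lc centres meeting $W$, choose a minimal one $V_1$. It is a proper subvariety of $V$.

Finally we apply tie breaking \cite[Section 8.7]{Kol07} near $W$. Since $(X,\Delta_0)$ is klt there, it is enough to multiply $\Delta-\Delta_0+tG$ by a number slightly smaller than $1$, and to add an effective divisor of arbitrarily small degree. The result is lc near $W$ with a unique lc place there, whose image is $V_1$.
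\end{proof}

\begin{corollary}\label{meet}
Let $(\Delta_0,V_0,N_0)$ be a centre along some closed set, with $\deg\Delta_0\leq1/5$ and $V_0\cap N_0=\emptyset$. Let $W$ be a nonempty closed set disjoint from $V_0$. Then there is a balanced centre $(\Delta,V,N)$ along $W$ with $V\cap N\neq\emptyset$.
\end{corollary}

\begin{proof}
We have $V_0\neq X$, so $V_0\cup N_0$ is connected and $N_0=\emptyset$. Thus $(X,\Delta_0)$ is klt near $W$, and we can apply Proposition \ref{cut}. Since $\Delta\geq\Delta_0$, we get $V_0\subset N$. If $V=X$, we are done. Otherwise we use that $V\cup N$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Apply Proposition \ref{cut} along the closed set $X$, starting from the zero divisor. We obtain a balanced centre $(\Delta_0,V_0,\emptyset)$. Choose $x_0\in V_0$, and let $D$ be Cartier at $x_0$. Then $D$ has index at most $R$ at every point of $V_0$.

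Let $\ell>R$ be a prime, and let $W$ be the closed set where $\ell$ divides the index of $D$. It is disjoint from $V_0$. Assume that $W\neq\emptyset$, and let $(\Delta,V,N)$ be any balanced centre along $W$. If $e$ is the index of $D$ at the generic point of $V$, then $eD$ has index at most $R$ on $V\cap W$. So $\ell$ divides $e$. Hence $V\subset W$ and $V\cap N=\emptyset$. This contradicts Corollary \ref{meet}.
\end{proof}

\section{Divisors of small degree}\label{s3}

A Cartier divisor of positive degree on $X$ has degree at least $1/(n+1)$. We need a version of this on a centre, for several divisors which are Cartier only on open subsets.

\begin{proposition}\label{window}
Let $(\Delta,V,N)$ be a centre. Let $A_1,\ldots,A_s$ be Weil divisors on $X$ of positive degrees $\alpha_i$, with $(n+1)\sum\alpha_i<1/4$. Then $V$ contains a point at which none of the $A_i$ is Cartier.
\end{proposition}

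\begin{proof}
Assume the contrary. We discard the $A_i$ which are not Cartier at the generic point of $V$, since they are Cartier at no point of $V$. If $V$ is a point, then $-A_i$ contradicts Lemma \ref{lift}(3). So let $\dim V\geq1$, and take $\Theta$ and $\theta$ from Lemma \ref{adj}.

Let $Z\to V^\nu$ be a log resolution of $\Theta$ and of all the $(A_i)_V$. Write $K_Z+\Theta_Z$ for the pull-back of $K_{V^\nu}+\Theta$. For $k\in\Z^s$, put
$$A(k):=\sum_i k_i(A_i)_V,\qquad \alpha(k):=\sum_i k_i\alpha_i,\qquad \varphi(k):=\chi\big(Z,\lceil A(k)-\Theta_Z\rceil\big).$$
If $\alpha(k)>-\theta$, then $\varphi(k)=h^0(\lceil A(k)-\Theta_Z\rceil)$ by vanishing. In particular $\varphi(k)>0$ for some $k$ with $\alpha(k)>0$. On the other hand, Lemma \ref{lift}(1) gives $\lceil A(k)-\Theta\rceil\leq A(k)$ on $V^\nu$. Therefore
\begin{equation}\label{zero}
\varphi(k)=0\quad\text{if } -1/4<\alpha(k)<0.
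\end{equation}

Let $T_i$ be the operator which replaces $k_i$ by $k_i-1$. We claim that
\begin{equation}\label{rec}
\prod_{i=1}^s(1-T_i)^{n+1}\varphi=0.
\end{equation}
Write $\lceil A(k)-\Theta_Z\rceil=A(k)-\Theta_Z+\sum_Pe_P(k)P$, where $P$ runs over the components of a fixed normal crossing divisor. By Riemann--Roch, $\varphi$ is a sum of terms
$$Q(k)\prod_{P\in S}e_P(k)^{n_P},$$
where $Q$ is a polynomial of degree at most $n$, and the divisors in $S$ have a common point. Some $A_i$ is Cartier at the image of that point. So its pull-back has integral coefficients along all $P\in S$, and the corresponding $e_P$ are invariant under $T_i$. Hence $(1-T_i)^{n+1}$ kills that term. This proves \eqref{rec}.

If $\alpha(k)\geq0$, then \eqref{rec} expresses $\varphi(k)$ through values $\varphi(k')$ with
$$-1/4<\alpha(k')\leq\alpha(k)-\min_i\alpha_i.$$
By \eqref{zero} and induction, $\varphi(k)=0$ whenever $\alpha(k)>-1/4$. This is a contradiction.
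\end{proof}

We can now prove Theorem \ref{index} when there is no cover and no torsion.

\begin{proposition}\label{notorsion}
Let $D_1,\ldots,D_r$, with $r\leq b$, be Weil divisors on $X$ with degrees $t_i\in(0,b]$, whose Cartier loci cover $X$. Assume that they generate a torsion-free subgroup of $\Cl(X)$. Then $X$ has a Cartier divisor of positive degree bounded in terms of $n$, $b$ and $\epsilon$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such varieties in which the least positive degree of a Cartier divisor tends to infinity. We omit the index of the sequence. After passing to a subsequence, $r$ is constant and each $t_i$ converges. Call $i$ \textit{small} if the limit is zero, and \textit{large} otherwise. For large $i$ and $j$, we may assume that the rational number $t_i/t_j$ is either constant or has denominator tending to infinity. In the first case we say that $i$ and $j$ are \textit{equivalent}.

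If $i$ and $j$ are large and not equivalent, then the positive generator of $\Z t_i+\Z t_j$ tends to zero. Let $A_{ij}$ be an integral combination of $D_i$ and $D_j$ with that degree. Let $\mathcal A$ consist of all the $A_{ij}$, and of the $D_i$ with $i$ small. Far enough in the sequence, Proposition \ref{window} gives:
\begin{itemize}
\item[($**$)] every centre contains a point at which no $\rho^2A$, with $A\in\mathcal A$, is Cartier.
\end{itemize}

Let $\Sigma$ be the closed set of points at which no $\rho A$, with $A\in\mathcal A$, is Cartier. By ($**$), every centre meets $\Sigma$. At a point of $\Sigma$, the indices $i$ for which $D_i$ is Cartier are large and equivalent to each other. Since Cartier loci are open, this splits $\Sigma$ into disjoint closed sets $\Sigma_\kappa$, one for each equivalence class $\kappa$.

\medskip
\noindent\textbf{Step 1:} \textit{If $(\Delta,V,N)$ is a balanced centre along $\Sigma_\kappa$, then $V\subset\Sigma_\kappa$.}

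Take $p\in V\cap\Sigma_\kappa$, and $i\in\kappa$ with $D_i$ Cartier at $p$. Suppose that $V$ meets $\Sigma_{\kappa'}$ for some $\kappa'\neq\kappa$. Then some $D_j$ with $j\in\kappa'$ is Cartier at the generic point of $V$. So $\rho D_j$ is Cartier at $p$, and hence so is $\rho A_{ij}$. This is impossible, and thus $V\cap\Sigma\subset\Sigma_\kappa$.

Suppose now that $V\not\subset\Sigma$. Then some $\rho A$ is Cartier at the generic point of $V$, and so $\rho^2A$ is Cartier along $V\cap\Sigma$. At each point of $V\setminus\Sigma$, some $\rho A'$ with $A'\in\mathcal A$ is Cartier by definition. This contradicts ($**$).

\medskip
\noindent\textbf{Step 2:} \textit{Only one $\Sigma_\kappa$ is nonempty.}

By Step 1, every balanced centre along any $\Sigma_\kappa$ has $V\cap N=\emptyset$. Suppose that $\Sigma_\kappa$ and $\Sigma_{\kappa'}$ are both nonempty. Take a balanced centre of degree at most $1/5$ along the first, and apply Corollary \ref{meet} with $W=\Sigma_{\kappa'}$. We get a contradiction.

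\medskip
\noindent\textbf{Step 3:} \textit{The Cartier divisor.}

We have $\Sigma=\Sigma_\kappa$. There are bounded positive integers $c_i$, for $i\in\kappa$, such that all the $c_iD_i$ have the same degree. As there is no torsion, they are linearly equivalent to a single divisor $H$. It has bounded degree, and it is Cartier along $\Sigma$.

Let $x\in X$ be any point, and take a balanced centre $(\Delta,V,N)$ along $\{x\}$. Since $V$ meets $\Sigma$, the divisor $H$ is Cartier at the generic point of $V$. So $\rho H$ is Cartier at $x$. Thus $\rho H$ is Cartier on $X$, contrary to the choice of the sequence.
\end{proof}

\section{Descent along finite covers}\label{s4}

To descend a line bundle we must compare the characters of the stabilizers at different points. The next lemma takes the place of Proposition \ref{window}.

\begin{lemma}\label{fixed}
Let a finite cyclic group $G$ act on a normal projective variety $V$. Let $\Theta\geq0$ be an invariant $\Q$-divisor such that $-(K_V+\Theta)$ is ample, and assume that the non-klt locus $N$ of $(V,\Theta)$ is nonempty. If $G$ fixes a point $p\notin N$, then it fixes a point of $N$.
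\end{lemma}

\begin{proof}
We may assume that the action is faithful. Call a $G$-variety \textit{pointed} if a smooth projective equivariant model of it has a fixed point. We use two facts.
\begin{itemize}
\item[(i)] If a pointed variety has an equivariant rational map to a projective $G$-variety, then the latter has a fixed point \cite{KS00}.
\item[(ii)] If $f\colon Z\to S$ is an equivariant surjective morphism of projective varieties with rationally connected general fibre, and $S$ is pointed, then $Z$ is pointed.
\end{itemize}
To see (ii), assume that $Z$ and $S$ are smooth, and let $s\in S$ be fixed. We have $Rf_*\O_Z=\O_S$ \cite[Theorem 7.1]{Kol86}. So a generator of $G$ has trace $1$ on $R\Gamma(Z,Lf^*\O_s)$. By the Lefschetz formula \cite{BFQ79}, it has a fixed point.

First, $V$ is pointed. Indeed, pulling back a Koll\'ar component over the image of $p$ in $V/G$ gives an invariant Koll\'ar component over $p$ \cite{Xu14}. It is rationally connected, so it is pointed by (ii). It maps rationally to every equivariant resolution of $V$, and (i) applies.

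If $(V,\Theta)$ is lc, then it has a unique minimal lc centre, because any union of lc centres is connected \cite{Fuj11}. By subadjunction this centre is of Fano type, and so it is rationally connected. It is invariant, so it contains a fixed point.

Assume now that $(V,\Theta)$ is not lc. Let $(\bar V,\bar\Theta)$ be the crepant quotient pair. Take a dlt blow-up $U\to\bar V$ \cite[Theorem 10.4]{Fuj11}. The pull-back of $K_{\bar V}+\bar\Theta$ is $K_U+B+\Phi$, where $(U,B)$ is $\Q$-factorial and dlt, $\lfloor B\rfloor$ contains the exceptional divisors, and $\Phi\neq0$ is effective and supported on $\lfloor B\rfloor$. Let $\Xi$ be the pull-back of a general effective divisor $\Q$-linearly equivalent to $-(K_{\bar V}+\bar\Theta)$, with small coefficients. Then $(U,B+\Xi)$ is dlt with the same lc centres, and $K_U+B+\Xi\equiv-\Phi$.

An MMP for this pair ends with a Mori fibre space $U'\to\bar S$. The transform of $\Phi$ is relatively ample, so some component of $\lfloor B\rfloor$ dominates $\bar S$. Let $V'$ be the normalization of $U'$ in $\C(V)$, and let $V'\to S$ be the Stein factorization of $V'\to\bar S$. The crepant pull-back of the pair to $V'$ is lc with effective boundary. Its general fibre over $S$ is log Fano and not klt.

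As above, this fibre has a unique minimal lc centre, which is rationally connected. These centres sweep out an invariant lc centre $Z\subset V'$ dominating $S$. Since $V$ is pointed, so is $S$ by (i), and so is $Z$ by (ii). The MMP is an isomorphism at the generic point of every lc centre on $U'$. Hence $Z$ has an equivariant rational map to $N$, and we conclude by (i).
\end{proof}

\begin{proposition}\label{character}
Let $g$ be an automorphism of finite order of a klt Fano variety $Y$. Assume that $Y\to Y/\langle g\rangle=X$ is quasi-\'etale, where $l(X)\geq\epsilon$. Let $\mathcal H$ be a $\langle g\rangle$-linearized line bundle on $Y$. For a fixed point $y$, let $\chi(y)\in\C^*$ be the scalar by which $g$ acts on the fibre of $\mathcal H$. Then $\chi(y)^\rho$ does not depend on $y$.
\end{proposition}

\begin{proof}
For $\zeta\in\C^*$, let $W_\zeta\subset X$ be the image of the set of fixed points with $\chi(y)^\rho=\zeta$. These sets are closed and disjoint. Let $(\Delta,V,N)$ be a balanced centre along a nonempty $W_\zeta$. We claim that $V$ meets neither $N$ nor any other $W_{\zeta'}$. Given the claim, Proposition \ref{cut} and Corollary \ref{meet} show that only one $W_\zeta$ can be nonempty.

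Choose $p\in V\cap W_\zeta$. It has a single preimage $\tilde p$. We first check that the preimage $(\tilde\Delta,\tilde V,\tilde N)$ is a centre on $Y$ along the preimage of $W_\zeta$. This is clear in case (a). In case (b), the lc places of $(Y,\tilde\Delta)$ outside $\tilde N$ are the finitely many divisors over $E$. They are conjugate, so all their images contain $\tilde p$. They are disjoint over $Y\setminus\tilde N$ on a log resolution, since an intersection would give infinitely many lc places. By the connectedness theorem there is only one.

Let $\langle g^e\rangle$ be the subgroup acting trivially on $\tilde V$, where $e$ divides the order of $g$. A character of $\langle g\rangle$ with this kernel defines a torsion Weil divisor on $X$. It is Cartier at the generic point of $V$, and it has index $e$ at $p$. So $e\leq R$, and $g^\rho$ acts trivially on $\tilde V$. Therefore $g^\rho$ acts on $\mathcal H|_{\tilde V}$ by a constant, which must be $\zeta$.

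It follows that every fixed point of $g$ in $\tilde V$ lies over $W_\zeta$. So $V$ meets no other $W_{\zeta'}$, and $g$ fixes no point of $\tilde V\cap\tilde N$. If this intersection were nonempty, then Lemma \ref{fixed}, applied to the invariant pair $(\tilde V^\nu,\Theta)$ of Lemma \ref{adj} and the point $\tilde p$, would give such a fixed point. This proves the claim.
\end{proof}

\begin{corollary}\label{descent}
Let $Y\to X=Y/G$ be a finite Galois quasi-\'etale cover. If $Y$ has a Cartier divisor $H$ of degree $t>0$, then $X$ has a Cartier divisor of degree in $(0,J\rho t]$, where $J$ depends only on $n$.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.2]{PS16} and \cite{Bir21}, a finite group acting on a rationally connected projective variety of dimension $n$ has a subgroup of index at most $J=J(n)$ with a fixed point. Let $G_0\subset G$ be such a subgroup, fixing $y_0\in Y$.

The line bundle $\O_Y(H)$ is invariant, because its numerical class is. So it has a unique $G_0$-linearization which is trivial on the fibre at $y_0$. By Proposition \ref{character}, applied to each $g\in G_0$, all stabilizers in $G_0$ act trivially on the fibres of $\O_Y(\rho H)$. Hence this line bundle descends to $Y/G_0$. Its norm to $X$ has degree $[G:G_0]\rho t$.
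\end{proof}

\section{The ascending chain condition}\label{s5}

In this section we prove Theorems \ref{index} and \ref{acc}.

\subsection{Varieties of bounded type}

\begin{proof}[Proof of Theorem \ref{index}]
Take $Y\to X$ and divisors $D_i$ as in Definition \ref{type}. In the subgroup of $\Cl(Y)$ that they generate, the elements of degree zero form a finite group. Let $Y'\to Y$ be the associated abelian quasi-\'etale cover. The pull-backs of the $D_i$ satisfy the hypotheses of Proposition \ref{notorsion} on $Y'$. So $Y'$ has a Cartier divisor of bounded positive degree. We now apply Corollary \ref{descent} to $Y'\to Y$, and then to $Y\to X$.
\end{proof}

The \textit{Fano index} $r(X)$ is the largest $r$ such that $-K_X\sim_\Q rH$ with $H$ Cartier. In fixed dimension, Fano indices satisfy the ACC \cite[Corollary 1.10]{HMX14}.

\begin{corollary}\label{typeacc}
The lengths of the klt Fano varieties of dimension $n$ and type $b$ satisfy the ACC.
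\end{corollary}

\begin{proof}
Assume that $l(X_1)<l(X_2)<\cdots$, and put $\epsilon:=l(X_1)$. By Theorem \ref{index}, we have $r(X_k)\geq1/m$. So $l(X_k)/r(X_k)$ is a positive integer which is at most $2nm$. It is constant along a subsequence. Then $r(X_k)$ is strictly increasing along that subsequence, a contradiction.
\end{proof}

To finish Theorem \ref{acc}, it is enough to show that the varieties with $l(X)\geq\epsilon$ in each of the three classes have bounded type. For the class (3) this is immediate, since $\O_X(a_i)$ has degree $a_i/q$ and is Cartier where the $i$-th coordinate does not vanish.

\subsection{Spherical varieties}

The class (1) is covered by the following statement, applied to the spherical cover.

\begin{proposition}
Let $Y$ be a $\Q$-factorial spherical Fano variety of dimension $n$ and Picard number one. Then $Y$ is covered by the Cartier loci of at most $n+1$ prime divisors of degree at most $1$.
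\end{proposition}

\begin{proof}
Let $\mathbf G$ be the connected reductive group acting on $Y$. Let $D_0,\ldots,D_r$ be the prime divisors which are stable under a Borel subgroup. They generate $\Cl(Y)$, and the relations are given by the weight lattice of $Y$, which has rank at most $n$. Moreover $-K_Y\sim\sum m_iD_i$ with integers $m_i\geq1$; see \cite{Bri97}. Since $\Cl(Y)$ has rank one, we get $r\leq n$ and $0<\deg D_i\leq1$.

The group $\mathbf G$ acts trivially on $\Cl(Y)$, so the Cartier loci are $\mathbf G$-stable. It is therefore enough to show that their union meets every closed orbit $O$. Take a very ample linearized line bundle, after replacing $\mathbf G$ by a finite cover. By complete reducibility, some Borel eigensection does not vanish identically on $O$. Its divisor is a nonzero effective combination of the $D_i$. So some $D_i$ misses a point of $O$, and it is Cartier there.
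\end{proof}

\subsection{Quotients of toric varieties}

For the class (2), the cover need not be $\Q$-factorial, and its invariant prime divisors need not have a degree. We find the Cartier divisor on the cover directly.

\begin{proposition}
Let $X=Y/G$ belong to the class (2), where $Y$ is toric, and assume that $l(X)\geq\epsilon$. Then $Y$ has a Cartier divisor of positive degree bounded in terms of $n$ and $\epsilon$.
\end{proposition}

\begin{proof}
The group $\operatorname{Aut}(Y)$ is linear algebraic, its maximal tori are conjugate, and its identity component acts trivially on $\Cl(Y)$. So there is a group $G'$ of automorphisms of the fan with the same image in $\operatorname{Aut}(\Cl(Y))$ as $G$. Its order is bounded, as it is a finite subgroup of $\mathrm{GL}_n(\Z)$. The space $\Cl(Y)_\Q^{G'}=\Cl(X)_\Q$ has dimension one. Hence $G'$ has at most $n+1$ orbits on the set of primitive ray generators $v$.

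The sum of the divisors $D_v$ over an orbit is $\Q$-Cartier of positive degree, and these degrees add up to $1$. Choose an orbit $O$ whose sum $D$ has degree at least $1/(n+1)$. The polytope of $D$ is
$$\Pi=\{u \ : \ \langle u,v\rangle\geq-1\text{ for }v\in O,\quad \langle u,v\rangle\geq0\text{ for }v\notin O\}.$$
Its edges have lattice length at least $\epsilon/(n+1)$. Put
$$\phi(u):=(\langle u,v\rangle)_{v\in O},\qquad \psi(u):=\sum_{v\in O}\langle u,v\rangle.$$
Below, all finite sets depend only on $n$ and $\epsilon$.

For $u\in\Pi$, the divisor $D+\sum_v\langle u,v\rangle D_v$ is effective and equivalent to $D$. Averaging over $G'$ and taking degrees gives $\psi(u)\leq0$. Equality holds exactly when $\langle u,v\rangle=0$ for all $v\notin O$. In particular $\phi(\Pi)$ lies in a fixed bounded set. By the bound on edges, $\phi(e)$ lies in a finite set for every primitive edge vector $e$.

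Let $p$ be a vertex. Let $U$ be the linear subspace defined by those equations $\langle u,v\rangle=0$, with $v\notin O$, which hold at $p$. All the other inequalities are strict at $p/2$. So the face $U\cap\Pi$ has the same dimension as $U$, and $U$ is spanned by edge vectors. Thus $\phi(U)$ belongs to a finite set of rational subspaces. Now $\phi(p)$ is the only point of $\phi(U)$ at which certain coordinates are equal to $-1$. Therefore $\phi(p)$ lies in a finite set of rational points. It follows that, for a bounded positive integer $k$, every edge with $\phi(e)\neq0$ has lattice length in $\frac1k\Z$.

These edges connect all the vertices. Indeed, each vertex is joined to the face $\{\psi=0\}$ by edges along which $\psi$ strictly increases, and $\phi$ is injective on that face. Hence $k\Pi$ is a translate of a lattice polytope. So $kD$ is $\Q$-linearly equivalent to a Cartier divisor, whose degree is at most $k$.
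\end{proof}

This completes the proof of Theorem \ref{acc}.

\begin{remark}
Theorem \ref{acc} also holds with a boundary. Let $X$ be as in the theorem, and $\Q$-factorial of Picard number one. Let $(X,B)$ be an lc log Fano pair whose coefficients lie in a fixed set satisfying the descending chain condition. Then $-(K_X+B)\equiv-\sigma K_X$ with $0<\sigma\leq1$, and the length of the pair is $\sigma\,l(X)$. If this is at least $\epsilon$, then $l(X)\geq\epsilon$ and $\sigma\geq\epsilon/(2n)$. So the Fano index of the pair is bounded from below. The proof of Corollary \ref{typeacc} now applies, because \cite[Corollary 1.10]{HMX14} holds for such pairs.
\end{remark}

\end{document}
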